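\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\K}{\mathcal K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{Sharp curvature bounds for K\"ahler moduli\\ with hyperbolic volume polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

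\begin{document}
\maketitle

\begin{abstract}
Wilson asked for which compact K\"ahler $n$-folds the Hodge metric on the K\"ahler classes of volume one has sectional curvatures between $-\frac12n(n-1)$ and zero. Suppose that $n\ge3$ and that the volume polynomial is hyperbolic in the sense of G\aa rding. This holds for flag manifolds, tori, irreducible hyperk\"ahler manifolds, products of curves, and complete intersections of ample divisors in any of these. We prove that the curvatures then lie between $-\frac12n(n-1)$ and $\frac13(n-1)(n-3)$, and that the lower bound improves to $-n^2/4$ when $h^{1,1}=3$. Each constant is optimal for hyperbolic polynomials of every degree $n\ge3$. The upper bound may be replaced by zero for ample hypersurfaces in products of projective spaces. It may not be so replaced for the manifold of complete flags in $\C^4$, nor for a certain Calabi--Yau manifold with complete K\"ahler moduli.
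\end{abstract}

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n\ge3$, with \emph{volume polynomial} $f(\alpha)=\alpha^n$ on $H^{1,1}(X,\R)$. The K\"ahler classes on which $f=1$ form a manifold $\K_1$. Its tangent vectors at $\omega$ are the primitive classes, and it carries the \emph{Hodge metric} $(\alpha,\beta)=-\omega^{n-2}\alpha\beta$. We write $R$ for the sectional curvature of this metric. Wilson \cite{W1} asked when
\begin{equation}\label{wilson}
-\tfrac12n(n-1)\le R\le0,
\end{equation}
and conjectured both inequalities for Calabi--Yau manifolds.

Theorems 4.1 and 4.3 of \cite{W1} give two expressions for $R$ in terms of harmonic forms. Each yields one half of (\ref{wilson}), up to a term of unknown sign. That term vanishes when harmonic $(1,1)$-forms have harmonic squares, so (\ref{wilson}) holds for tori and for compact Hermitian symmetric spaces. It also holds for irreducible hyperk\"ahler manifolds. For complete intersection threefolds in a product of three projective spaces, Wilson predicted $-9/4\le R\le0$. He checked the lower bound by computer up to $\PP^5\times\PP^5\times\PP^5$, and the upper bound for $\PP^3\times\PP^2\times\PP^2$.

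He later observed that $R$ is unbounded above for some elliptic Calabi--Yau threefolds, near the contraction of a surface to a point \cite{W2}; see also \cite{TW}. Some hypothesis on $X$ is therefore needed. Totaro \cite{T} studied the metric for an arbitrary form $f$, and found a ternary quartic for which it is positively curved everywhere. Magn\'usson \cite{M1,M2} gave further formulae for the curvature.

Our hypothesis concerns only the cup product. A real form $f$ is \emph{hyperbolic} with respect to $\omega$ if $f(\omega)>0$ and, for every real $\alpha$, all the roots of $t\mapsto f(\alpha+t\omega)$ are real. We say that $X$ has \emph{hyperbolic volume polynomial} if this holds for one K\"ahler class $\omega$; it then holds for all of them. The condition follows from the one on harmonic squares (1.3). It also passes to complete intersections of ample divisors and to surjective images (1.1).

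\begin{main}
Let $X$ be a compact K\"ahler manifold of dimension $n\ge3$ with hyperbolic volume polynomial. Then every sectional curvature of $\K_1$ satisfies
$$-\tfrac12n(n-1)\ \le\ R\ \le\ \tfrac13(n-1)(n-3).$$
If $h^{1,1}(X)=3$, then also $R\ge-n^2/4$.

More generally, let $X$ be any compact K\"ahler manifold of dimension $n\ge3$, and let $V\subset H^{1,1}(X,\R)$ be a subspace on which $f$ is hyperbolic with respect to some K\"ahler class in $V$. Then the same bounds hold for the induced metric on $\K_1\cap V$, with $\dim V$ in place of $h^{1,1}$. For every $n\ge3$, each of the three constants is attained by such a pair $(X,V)$.
\end{main}

Thus Wilson's lower bound holds, in all dimensions and for all Picard numbers, for every complete intersection of ample divisors in a product of projective spaces. For threefolds in a product of three projective spaces we get exactly the range $[-9/4,0]$. This proves Conjectures 2.3 and 2.4 of \cite{W2}.

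The Main Theorem is really a statement about hyperbolic polynomials. In that language it says that the Hessian metric of the barrier $-\log f$, studied in \cite{Gu}, has curvature between $-\frac12$ and $\frac13-\frac1n$ on the planes tangent to the level sets. For $n=3$ these level sets are the complete projective special real manifolds. They are classified in dimension two in \cite{CDL}, and characterised in general by Lindemann \cite[Theorem 4.15]{Li} through a bound on a cubic form, from which curvature estimates follow readily. As regards polynomials, the substance of our theorem lies in the degrees $n\ge4$.

Section 1 gives the examples, and Section 2 the formula for the curvature. Our main tool is the Helton--Vinnikov theorem, whose use for transferring matrix inequalities to hyperbolic polynomials is well established (see for instance \cite{Se}). It applies to two tangent vectors at a time, whereas the curvature of a plane involves all directions. For the lower bound (Section 3) we get round this by differentiating the largest eigenvalue. For the upper bound (Section 4) we prove an estimate, valid for \emph{every} compact K\"ahler manifold, which involves only the cubes of isotropic complex classes. Section 5 treats $h^{1,1}=3$ and the extremal cases.

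In Section 6 we return to the inequality $R\le0$. We prove it in every dimension for ample hypersurfaces in products of projective spaces, so that Wilson's conjecture holds in full for the Calabi--Yau manifolds among them. We also show that it fails for some flag manifolds, and for a Calabi--Yau manifold whose K\"ahler moduli space is complete. Two questions that we have not settled are stated in (6.4).

\section{Hyperbolic volume polynomials}

Let $f$ be a form of degree $n$ on a real vector space $V$, hyperbolic with respect to $\omega$. Let $\Gamma$ be the component of $\{f>0\}$ containing $\omega$. We use the following results of G\aa rding \cite{Ga}. The cone $\Gamma$ is convex, and $f$ is hyperbolic with respect to each of its points. If $L_1,\dots,L_m\in\Gamma$ and $m<n$, then the derivative $\partial_{L_1}\cdots\partial_{L_m}f$ is also hyperbolic with respect to each point of $\Gamma$.

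A form which is positive on $\Gamma$ has this property precisely when it has no zero in $V+i\Gamma$. So by Hurwitz's theorem we may allow the $L_j$ to lie in the closure $\overline\Gamma$, provided that the derivative is not identically zero.

The K\"ahler cone is connected and the volume is positive on it. Hence, for a hyperbolic volume polynomial, all K\"ahler classes lie in $\Gamma$ and all nef classes lie in $\overline\Gamma$.

\begin{proposition}\label{closure}
Let $Y$ be a compact K\"ahler manifold with hyperbolic volume polynomial.

{\rm(a)} Let $X\subset Y$ be a submanifold whose class is a positive multiple of a product of nef classes. Then the volume polynomial of $X$ is hyperbolic on the image of $H^{1,1}(Y,\R)$, with respect to the restriction of any K\"ahler class. In particular, a smooth complete intersection of ample divisors of dimension at least $3$ has hyperbolic volume polynomial.

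{\rm(b)} If $\pi:Y\to X$ is a holomorphic surjection onto a compact K\"ahler manifold, then $X$ has hyperbolic volume polynomial.

{\rm(c)} If $Y'$ has hyperbolic volume polynomial and $b_1(Y')=0$, then $Y\times Y'$ has hyperbolic volume polynomial.
\end{proposition}

\begin{proof}
(a) If $[X]$ is a positive multiple of $L_1\cdots L_m$, then $f_X(\alpha|_X)$ is a positive multiple of $\partial_{L_1}\cdots\partial_{L_m}f_Y(\alpha)$. This is not identically zero, so it is hyperbolic. In the last case the restriction map is onto, by the Lefschetz theorem.

(b) Let $\theta$ be a K\"ahler class on $Y$, let $k=\dim Y-\dim X$, and put $g=\partial_\theta^kf_Y$. Then $f_X(\alpha)$ is a positive multiple of $g(\pi^*\alpha)$. If $\omega$ is K\"ahler on $X$, then $\pi^*\omega\in\overline\Gamma$ and $g(\pi^*\omega)>0$. So $\pi^*\omega$ lies in the component of $\{g>0\}$ containing $\Gamma$, and $g$ is hyperbolic with respect to it.

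(c) Here $H^{1,1}$ is the direct sum of the two groups, and $f$ is a positive multiple of $f_Yf_{Y'}$.
\end{proof}

\begin{examples}
The volume polynomial of a complex torus is a multiple of the determinant on Hermitian matrices. That of a flag manifold $G/P$ is a product of real linear forms, by the degree formula of Borel and Hirzebruch \cite{BH}. That of a surface, of an irreducible hyperk\"ahler manifold, or of a manifold with $h^{1,1}=1$ is a power of a Lorentzian or linear form. All of these are hyperbolic.

A curve of genus $g\ge1$ has class $\Theta^{g-1}/(g-1)!$ in its Jacobian. For a product of such curves, restriction from the product of the Jacobians is onto in $H^{1,1}$. So (a) and (c) cover all products of curves, and then (b) covers symmetric powers of curves.

A smooth complete intersection in a product of projective spaces is cut out by nef divisors, which need not be ample. By (a), the Main Theorem applies to the span of the hyperplane classes. It therefore applies to all of $\K_1$ whenever these classes span $H^{1,1}$.
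\end{examples}

\begin{remark}
Suppose that, for some K\"ahler metric $\omega$, harmonic $(1,1)$-forms have harmonic squares. View real $(1,1)$-forms as Hermitian endomorphisms. Contracting $\alpha\wedge\alpha$ with $\omega$ shows that the harmonic ones are closed under squaring of endomorphisms. By polarisation they are closed under taking all powers. Harmonic forms have constant trace, so each harmonic $\alpha$ has constant real eigenvalues $\lambda_i$. Then $f(\omega+t\alpha)=f(\omega)\prod(1+t\lambda_i)$, and $f$ is hyperbolic.
\end{remark}

\section{The curvature formula}

From now on $f$ is a form of degree $n\ge3$ on $V$, and $\omega$ is a point with $f(\omega)=1$ at which the Hessian of $f$ has signature $(1,\dim V-1)$. In the geometric situation this is the Hodge index theorem. The Hodge metric on $\{f=1\}$ is the restriction of $-D^2f/n(n-1)$. We do not assume that $f$ is hyperbolic unless we say so.

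Define the \emph{eigenvalues} $\lambda_1(u),\dots,\lambda_n(u)$ of $u\in V_\C$ by
$$f(\omega+tu)=\prod_i\bigl(1+t\lambda_i(u)\bigr).$$
The form $f$ is hyperbolic with respect to $\omega$ precisely when every real vector has real eigenvalues. Put $\phi=-\log f$, and define symmetric multilinear forms by
$$\la u,u\ra=D^2\phi_\omega(u,u)=\sum\lambda_i(u)^2,\qquad
T(u,u,u)=-\tfrac12D^3\phi_\omega(u,u,u)=\sum\lambda_i(u)^3 .$$
Both are complex multilinear on $V_\C$, and we write $|u|^2=\la u,\bar u\ra$. Since $\lambda_i(u+c\omega)=\lambda_i(u)+c$, we have
$$\la\omega,u\ra=\sum\lambda_i(u),\qquad|\omega|^2=n,\qquad T(\omega,u,v)=\la u,v\ra .$$
The tangent space to the level set is $P=\omega^\perp$. For $u\in P$, Newton's identities give, in cup product notation,
\begin{equation}\label{norm}
\la u,u\ra=-n(n-1)\,\omega^{n-2}u^2,\qquad
T(u,u,u)=\tfrac12n(n-1)(n-2)\,\omega^{n-3}u^3 .
\end{equation}
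In particular $\la\ ,\ \ra$ is positive definite on $V$. Define a commutative product on $V_\C$ by $\la u*v,w\ra=T(u,v,w)$.

The metric $D^2\phi$ on the cone is the Riemannian product of a line and the level set, and on the level set it is $n(n-1)$ times the Hodge metric. The curvature tensor of a Hessian metric is
$$R_{ijkl}=-\tfrac14\sum_{p,q}\phi^{pq}(\phi_{jlp}\phi_{ikq}-\phi_{ilp}\phi_{jkq}),$$
where $(\phi^{pq})$ is the inverse of $(\phi_{pq})$. Both facts are in Section 2 of \cite{T}. So if $u,v\in P$ are orthonormal for $\la\ ,\ \ra$, the plane they span has
\begin{equation}\label{kappa}
R=n(n-1)\,\kappa,\qquad\kappa=|u*v|^2-\la u*u,v*v\ra .
\end{equation}
Separating the components along $\omega$ and using (\ref{norm}), we may also write this as
\begin{equation}\label{cohom}
R=-(n-1)+\tfrac14(n-2)^2\,Q,
\end{equation}
where $Q$ depends only on the plane and on the two forms $\omega^{n-2}u^2$ and $\omega^{n-3}u^3$ on $P$ (compare \cite{M2}).

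We shall use the following complex form of (\ref{kappa}). Set
$$\zeta=\frac{u+iv}{\sqrt2},\qquad Z=\zeta*\zeta,\qquad W=\zeta*\bar\zeta=\tfrac12(u*u+v*v),$$
$$\gamma=T(\zeta,\zeta,\zeta),\qquad\delta=T(\zeta,\zeta,\bar\zeta).$$

\begin{lemma}\label{decomp}
There are vectors $Z'$ and $W'$, orthogonal to $\omega$, $u$ and $v$, such that
$$Z=\gamma\bar\zeta+\delta\zeta+Z',\qquad W=\omega/n+\delta\bar\zeta+\bar\delta\zeta+W'.$$
Moreover
$$\kappa=|Z|^2-|W|^2=|\gamma|^2+|Z'|^2-|\delta|^2-|W'|^2-1/n .$$
\end{lemma}

\begin{proof}
We have $\la\zeta,\zeta\ra=0$ and $\la\zeta,\bar\zeta\ra=1$. The decompositions follow on pairing $Z$ and $W$ with $\omega$, $\zeta$ and $\bar\zeta$. Since $Z=\frac12(u*u-v*v)+i\,u*v$, the difference $|Z|^2-|W|^2$ is the expression for $\kappa$ in (\ref{kappa}).
\end{proof}

Hyperbolicity will enter through the following result.

\begin{theorem}[Helton--Vinnikov \cite{HV}, in the form given in \cite{LPR}]\label{HV}
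Let $f$ be hyperbolic with respect to $\omega$, with $f(\omega)=1$, and let $u,v\in V$. Then there are real symmetric $n\times n$ matrices $A$ and $B$ with
$$f(x\omega+yu+zv)=\det(xI+yA+zB).$$
\end{theorem}

For all complex $y$ and $z$, the eigenvalues of $yu+zv$ are then those of $yA+zB$. In particular $\la u,v\ra=\tr AB$ and $T(u,v,v)=\tr AB^2$.

\section{The lower bound}

In this section $f$ is hyperbolic with respect to $\omega$.

\begin{lemma}\label{plane}
Let $w\in V$ be a unit vector, let $u,v\in V$ be orthonormal, and let $c\in[0,1]$ be the length of the projection of $w$ to their span. Then
$$s:=T(w,u,u)+T(w,v,v)\ \le\ \sqrt2\,\bigl(1+\tfrac14c^2\bigr).$$
\end{lemma}

\begin{proof}
Both sides are unchanged by a rotation of the basis $u,v$. Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $w$, so that $\sum\mu_i^2=1$. Apply Theorem \ref{HV} to the pair $w,u$. After an orthogonal conjugation, $w$ corresponds to $\diag(\mu_i)$ and $u$ to a symmetric matrix $A$, with
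$$\sum_{i,j}A_{ij}^2=1,\qquad\la w,u\ra=\sum_i\mu_iA_{ii},\qquad
T(w,u,u)=\sum_{i,j}\frac{\mu_i+\mu_j}2A_{ij}^2 .$$
Thus $T(w,u,u)\le\mu_1$, and likewise for $v$. This proves the lemma if $\mu_1\le1/\sqrt2$.

Suppose then that $a:=\mu_1>1/\sqrt2$, and put $b=(\sum_{i\ge2}\mu_i^2)^{1/2}$. We have $a^2+b^2=1$, and $\mu_i\le b<a$ for $i\ge2$. Set $x=|A_{11}|$ and $y=(\sum_{i\ge2}A_{ii}^2)^{1/2}$. Then
\begin{equation}\label{one}
T(w,u,u)\le ax^2+by^2+\frac{a+b}2(1-x^2-y^2)=\frac{a+b}2+\frac{a-b}2(x^2-y^2).
\end{equation}

The eigenvalue $\mu_1$ is simple, so the largest eigenvalue is a smooth function on $V$ near $w$. Its derivative at $w$ in the direction $u$ is $A_{11}$. Therefore $A_{11}$ is a \emph{linear} function of $u$, although the matrix $A$ need not be. Rotate the basis so that this linear function vanishes on $v$. Then (\ref{one}), applied to the pair $w,v$, gives $T(w,v,v)\le\frac12(a+b)$. Hence
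$$s\le\sigma+\tfrac12(a-b)(x^2-y^2),\qquad\text{where }\sigma=a+b\in[1,\sqrt2\,].$$

If $x\le y$, we are done. Otherwise $c\ge|\la w,u\ra|\ge ax-by>0$, and so
$$c^2\ge(ax-by)^2=(a^2-b^2)(x^2-y^2)+(ay-bx)^2\ge\sigma(a-b)(x^2-y^2).$$
Thus $s\le\sigma+c^2/(2\sigma)$. This expression increases with $\sigma$ for $\sigma\ge1$, and its value at $\sigma=\sqrt2$ is the stated bound.
\end{proof}

\begin{theorem}\label{lower}
If $f$ is hyperbolic, then $R\ge-\frac12n(n-1)$.
\end{theorem}

\begin{proof}
By Lemma \ref{decomp}, $W\ne0$. Apply Lemma \ref{plane} with $w=W/|W|$. Then $s=2|W|$, so $|W|^2\le\frac12(1+\frac14c^2)^2$. The projection of $W$ to the plane is $\delta\bar\zeta+\bar\delta\zeta$, so $2|\delta|^2=c^2|W|^2$. Since $|Z|\ge|\delta|$,
$$\kappa\ \ge\ |\delta|^2-|W|^2\ =\ -|W|^2\bigl(1-\tfrac12c^2\bigr)
\ \ge\ -\tfrac12\bigl(1+\tfrac14c^2\bigr)^2\bigl(1-\tfrac12c^2\bigr).$$
The three positive factors $1+\frac14c^2$, $1+\frac14c^2$ and $1-\frac12c^2$ have mean $1$, so their product is at most $1$. Hence $\kappa\ge-\frac12$.
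\end{proof}

\section{The upper bound}

We need two elementary inequalities. The first is a gradient estimate for binary sextics, proved by the maximum principle.

\begin{lemma}\label{sextic}
Let $\varphi(x,y)=\sum_{k=0}^6\binom6ka_kx^{6-k}y^k$ have complex coefficients, and suppose that $|\varphi|\le M$ on the unit sphere of $\C^2$. Then $|a_0|^2+2|a_1|^2\le M^2$.
\end{lemma}

\begin{proof}
The hypothesis is invariant under $U(2)$. We may therefore assume that the unitary basis $e_1,e_2$ has been chosen to maximise $F=|a_0|^2+2|a_1|^2$. It suffices to show that $a_1=0$, for then $F=|\varphi(e_1)|^2\le M^2$.

For small $t\in\C$, consider the unitary basis
$$(1+|t|^2)^{-1/2}(e_1+te_2),\qquad(1+|t|^2)^{-1/2}(e_2-\bar te_1).$$
The new coefficients satisfy
\begin{align*}
(1+|t|^2)^3a_0(t)&=a_0+6ta_1+15t^2a_2+O(|t|^3),\\
(1+|t|^2)^3a_1(t)&=a_1+5ta_2-\bar ta_0+10t^2a_3-5|t|^2a_1+O(|t|^3).
\end{align*}
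It follows that, for some constant $C$,
\begin{align*}
F(t)=F(0)&+4\re\bigl(t\,(2a_1\bar a_0+5a_2\bar a_1)\bigr)+\re(Ct^2)\\
&+|t|^2\bigl(4|a_1|^2-4|a_0|^2+50|a_2|^2\bigr)+O(|t|^3).
\end{align*}
The linear term vanishes at a maximum. If $a_1\ne0$, this forces $5|a_2|=2|a_0|$, and the coefficient of $|t|^2$ is then $4|a_0|^2+4|a_1|^2>0$. Averaging over a small circle $|t|=\text{const}$ contradicts maximality.
\end{proof}

\begin{lemma}\label{cubes}
If $z_1,\dots,z_n\in\C$ and $\sum z_j^2=0$, then
$$\Bigl|\sum z_j^3\Bigr|^2\le\tfrac13\Bigl(\sum|z_j|^2\Bigr)^3.$$
\end{lemma}

\begin{proof}
Normalise so that $\sum|z_j|^2=2$ and $\sum z_j^3\ge0$. We must show that $\sum z_j^3\le\sqrt{8/3}$. Write $z_j=\sqrt{t_j}\,e^{i\theta_j}$, so that $\sum z_j^3\le\sum t_j^{3/2}|\cos3\theta_j|$. With the $\theta_j$ fixed, the right side is a convex function of $t$ on the polytope
$$t_j\ge0,\qquad\sum t_j=2,\qquad\sum t_je^{2i\theta_j}=0 .$$
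Its maximum is attained at a vertex, where at most three of the $t_j$ are non-zero. Changing the sign of a $z_j$ preserves the constraints and reverses the sign of $\cos3\theta_j$. So it is enough to treat $n=3$.

The vectors $\re z$ and $\im z$ are then orthonormal in $\R^3$. Complete them to an orthonormal basis by a vector $\nu$, so that $t_j=|z_j|^2=1-\nu_j^2$. Put $\Sigma=\sum z_j^3$ and $\Sigma'=\sum t_jz_j$. The vector $(z_j^2)\in\C^3$ has length $|t|$. Bessel's inequality for the unitary pair $z/\sqrt2$, $\bar z/\sqrt2$ gives
$$|\Sigma|^2+|\Sigma'|^2\le2|t|^2 .$$
Expanding $t$ in our real basis gives $|t|^2=|\Sigma'|^2+(t\cdot\nu)^2$. Hence $|\Sigma|^2\le|t|^2+(t\cdot\nu)^2$.

Let $q=\sum\nu_j^4$, so that $q\ge\frac13$. Then $|t|^2=1+q$, and by Cauchy--Schwarz
$$(t\cdot\nu)^2\le\Bigl(\sum t_j\Bigr)\Bigl(\sum t_j\nu_j^2\Bigr)=2(1-q).$$
Therefore $|\Sigma|^2\le3-q\le\frac83$.
\end{proof}

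The next result does not require hyperbolicity.

\begin{theorem}\label{general}
Let $M$ be the maximum of $|T(\xi,\xi,\xi)|$ over those $\xi\in P_\C$ with $\la\xi,\xi\ra=0$ and $|\xi|=1$. Then $\kappa\le M^2-1/n$ for every tangent plane at $\omega$.

Equivalently, for any compact K\"ahler manifold and any $\omega\in\K_1$,
$$R\ \le\ -(n-1)+\tfrac14(n-2)^2\max_\xi|\omega^{n-3}\xi^3|^2 ,$$
where $\xi$ runs over the primitive complex $(1,1)$-classes with $\omega^{n-2}\xi^2=0$ and $\omega^{n-2}\xi\bar\xi=-1$.
\end{theorem}

\begin{proof}
By Lemma \ref{decomp}, it suffices to prove that $|\gamma|^2+|Z'|^2\le M^2$. This is clear if $Z'=0$. Otherwise let $\eta=\overline{Z'}/|Z'|$. This is a unit vector of $P_\C$, orthogonal to $u$ and $v$, with $T(\zeta,\zeta,\eta)=|Z'|$. Put $\sigma=\la\eta,\eta\ra$, so that $|\sigma|\le1$, and consider the conic
$$\xi(x,y)=x^2\zeta+\sqrt2\,xy\,\eta-\sigma y^2\bar\zeta .$$
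For all $x,y\in\C$ we have
$$\la\xi,\xi\ra=2\sigma x^2y^2-2\sigma x^2y^2=0,$$
$$|\xi|^2=|x|^4+2|xy|^2+|\sigma|^2|y|^4\le(|x|^2+|y|^2)^2 .$$
So the binary sextic
$$T(\xi,\xi,\xi)=\gamma x^6+3\sqrt2\,|Z'|\,x^5y+\cdots$$
is bounded by $M$ on the unit sphere. In the notation of Lemma \ref{sextic}, it has $a_0=\gamma$ and $a_1=|Z'|/\sqrt2$, and the claim follows. The second form of the statement comes from (\ref{norm}) and (\ref{kappa}).
\end{proof}

\begin{theorem}\label{upper}
If $f$ is hyperbolic, then $R\le\frac13(n-1)(n-3)$.
\end{theorem}

\begin{proof}
Let $\xi$ be as in the definition of $M$, and apply Theorem \ref{HV} to its real and imaginary parts. The eigenvalues $z_j$ of $\xi$ are those of a matrix $A+iB$ whose squared Hilbert--Schmidt norm is $\tr A^2+\tr B^2=|\xi|^2=1$. Putting this matrix into triangular form by a unitary conjugation gives Schur's inequality $\sum|z_j|^2\le1$. Also $\sum z_j^2=\la\xi,\xi\ra=0$.

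By Lemma \ref{cubes}, $|T(\xi,\xi,\xi)|^2=|\sum z_j^3|^2\le\frac13$. So $M^2\le\frac13$, and Theorem \ref{general} gives $\kappa\le\frac13-\frac1n$.
\end{proof}

\section{The case $h^{1,1}=3$ and extremal examples}

\begin{theorem}\label{ternary}
If $f$ is hyperbolic and $\dim V=3$, then $R\ge-n^2/4$.
\end{theorem}

\begin{proof}
Choose a unit vector $u\in P$ maximising $\tau=T(u,u,u)$; then $\tau\ge0$. Complete $u$ to an orthonormal basis $u,v$ of $P$. At the maximum, $T(u,u,v)=0$. With $\mu=T(u,v,v)$, we have $u*u=\omega/n+\tau u$ and $u*v=\mu v$. Hence
\begin{equation}\label{tern}
\kappa=\mu^2-\tau\mu-1/n\ \ge\ -\tau^2/4-1/n .
\end{equation}

The eigenvalues $\lambda_i$ of $u$ are real, with $\sum\lambda_i=0$ and $\sum\lambda_i^2=1$. Put $m=(n(n-1))^{-1/2}$. By Cauchy--Schwarz, each $\lambda_i\le(n-1)m$. Expanding
$$\sum(\lambda_i+m)^2\bigl(\lambda_i-(n-1)m\bigr)\le0$$
gives Okumura's inequality $\tau\le(n-2)m$ \cite{O}. Therefore $R\ge-\frac14(n-2)^2-(n-1)=-n^2/4$.
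\end{proof}

\begin{corollary}
Let $X$ be a smooth complete intersection threefold in a product of three projective spaces, and suppose that the hyperplane classes form a basis of $H^2(X,\R)$. Then $-9/4\le R\le0$ on $\K_1$. If $F$ is the cubic form of $X$, with Hessian $H$ and Aronhold invariant $S$, then $S\ge0$, and $9H^2-6^6SF^2\ge0$ on the K\"ahler cone.
\end{corollary}

\begin{proof}
The bounds follow from Proposition \ref{closure}(a) and Theorems \ref{upper} and \ref{ternary}. The other assertions then follow from the formula $R=-\frac94+6^6SF^2/(4H^2)$ of \cite[Theorem 5.1]{W1}.
\end{proof}

These are Conjectures 2.3 and 2.4 of \cite{W2}. We do not prove the stronger coefficientwise Conjectures 2.1 and 2.2 of that paper.

\begin{examples}
Let $X$ be a complex torus of dimension $n$. Identify $H^{1,1}(X,\R)$ with the Hermitian matrices, so that $f=\det$ and $\omega=I$. Let $E_{ij}$ be the matrix units, and put $B=(E_{12}+E_{21})/\sqrt2$.

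(a) Take $V=H^{1,1}(X,\R)$, with $u=(E_{11}-E_{22})/\sqrt2$ and $v=B$. Then $u*u=v*v=\frac12(E_{11}+E_{22})$ and $u*v=0$. So $\kappa=-\frac12$ and $R=-\frac12n(n-1)$, as noted in \cite{W1}.

(b) Let $V$ be spanned by $I$, $u$ and $v$, where $u=m\diag(n-1,-1,\dots,-1)$ with $m$ as above, and $v=B$. Then $T(u,u,v)=0$, $\tau=(n-2)m$ and $\mu=\tau/2$. Equality holds in (\ref{tern}), and $R=-n^2/4$.

(c) Let $V$ consist of the matrices $\diag(x,y,z,w,\dots,w)$ with $w=\frac13(x+y+z)$. The restriction of $f$ is a multiple of
$$xyz\,(x+y+z)^{n-3}.$$
Take $\zeta=\diag(1,\epsilon,\epsilon^2,0,\dots,0)/\sqrt3$, where $\epsilon=e^{2\pi i/3}$. Then $\gamma=1/\sqrt3$ and $\delta=0$, while $Z'=W'=0$ because $\dim V=3$. By Lemma \ref{decomp}, $\kappa=\frac13-\frac1n$, so $R=\frac13(n-1)(n-3)$. For $n=4$ this form is Totaro's quartic \cite[Section 4]{T}.
\end{examples}

Theorems \ref{lower}, \ref{upper} and \ref{ternary}, together with these examples, prove the Main Theorem.

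\section{Semi-negativity}

We first give a class of manifolds, of arbitrary dimension and Picard number, which satisfy both inequalities in (\ref{wilson}). The determinantal representation in the proof is the one used by Sanyal \cite{Sa} for derivatives of products of linear forms.

\begin{theorem}
Let $Y=Y_1\times\dots\times Y_r$, where each $Y_i$ is a projective manifold with $b_1=0$ and $h^{1,1}=1$. For instance, $Y$ may be a product of projective spaces, or any Hermitian symmetric space of compact type. Let $X\subset Y$ be a smooth ample divisor of dimension $n\ge3$. Then $-\frac12n(n-1)\le R\le0$ on the whole of $\K_1$.
\end{theorem}

\begin{proof}
The lower bound follows from Proposition \ref{closure} and Theorem \ref{lower}. By the Lefschetz theorem, the ample generators $H_i$ of the factors form a basis of $V=H^{1,1}(X,\R)$. Let $a_i=\dim Y_i$ and $[X]=\sum d_iH_i$, where $d_i>0$. Up to a positive constant,
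$$f\Bigl(\sum z_iH_i\Bigr)=\prod z_i^{a_i}\cdot\sum a_id_i/z_i .$$
Let $D(z)$ be the diagonal matrix of size $n+1$ in which $z_i$ occurs $a_i$ times. Let $\xi\in\R^{n+1}$ have the corresponding entries $\sqrt{d_i}$, and put $E=\xi^\perp$. Then $f(z)$ is proportional to $\det D(z)\cdot\xi^tD(z)^{-1}\xi$, and hence to the determinant of the quadratic form $D(z)$ restricted to $E$. This restriction is positive definite when all $z_i>0$. By connectedness, it is positive definite on the whole K\"ahler cone.

By continuity, we may assume that no coordinate of $\omega\in\K_1$ is zero. Give $\R^{n+1}$ the non-degenerate form $(h,h')=h^tD(\omega)h'$. The orthogonal complement of $E$ is spanned by a vector $\nu$ with $(\nu,\nu)=\varepsilon=\pm1$. The orthogonal projection onto $E$ is $\pi h=h-\varepsilon(h,\nu)\nu$. For $u\in V$, set
$$U_u=D(\omega)^{-1}D(u),\qquad A_u=\pi U_u|_E,\qquad\tilde u=\pi U_u\nu\in E .$$
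Then $A_u$ is self-adjoint, and $f(\omega+u)=\det(I+A_u)$. So $u\mapsto A_u$ embeds $V$ isometrically in the self-adjoint operators on $E$, with the trace form. Under this embedding, $u*v$ is the orthogonal projection to $V$ of $A_u\circ A_v=\frac12(A_uA_v+A_vA_u)$. If $u'$ has coordinates $u_iv_i/\omega_i$, then $U_uU_v=U_{u'}$, and so
\begin{equation}\label{prod}
A_uA_v=A_{u'}-\varepsilon\,\tilde u\otimes\tilde v ,
\end{equation}
where $\tilde u\otimes\tilde v$ is the map $h\mapsto(h,\tilde v)\tilde u$.

Given a tangent plane, choose an orthonormal basis $u,v$ of it with $(\tilde u,\tilde v)=0$. Write $A=A_u$, $B=A_v$ and $\rho=(\tilde u,\tilde u)(\tilde v,\tilde v)$. Let $N$ be the orthogonal projection onto the complement of $V$. Since $|A\circ B|^2-\la A^2,B^2\ra=-\frac14|[A,B]|^2$, formula (\ref{kappa}) becomes
$$\kappa=-\tfrac14|[A,B]|^2+\la NA^2,NB^2\ra-|N(A\circ B)|^2 .$$

By (\ref{prod}), $|[A,B]|^2=2\rho$. Also by (\ref{prod}), the middle term equals $\la NF_1,F_2\ra$, where $F_1=\tilde u\otimes\tilde u$ and $F_2=\tilde v\otimes\tilde v$. Now $F_1$ and $F_2$ are orthogonal, and $2N-1$ is an isometry. Hence
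$$\la NF_1,F_2\ra=\tfrac12\la(2N-1)F_1,F_2\ra\le\tfrac12|F_1|\,|F_2|=\tfrac12\rho .$$
Therefore $\kappa\le0$.
\end{proof}

Example 5.3(c) shows that hyperbolicity alone does not give $R\le0$ on linear sections of $\K_1$ when $n\ge4$. We now show that $R\le0$ can fail on $\K_1$ itself.

\begin{example}
Let $Y_k$ be the manifold of flags of subspaces of dimensions $k$, $2k$, $3k$ in $\C^{4k}$. It has dimension $n=6k^2$, and its K\"ahler cone is the octant $x,y,z>0$. Its volume polynomial is a multiple of $\Delta^{k^2}$, where
$$\Delta=xyz(x+y)(y+z)(x+y+z).$$
The anticanonical class is a multiple of $(1,1,1)$. Rescale $f$ so that $\omega=(1,1,1)$ has volume one; this does not affect the curvature. The eigenvalues of $(x,y,z)$ at $\omega$ are
$$x,\quad z,\quad y,\quad\tfrac12(x+y),\quad\tfrac12(y+z),\quad\tfrac13(x+y+z),$$
each repeated $k^2$ times.

Take $k=1$, and the orthogonal primitive vectors $u=(2,0,-2)$ and $v=(7,-11,7)$. Their eigenvalues are $(2,-2,0,1,-1,0)$ and $(7,7,-11,-2,-2,1)$. Hence
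$$|u|^2=10,\qquad|v|^2=228,\qquad T(u,u,v)=52,\qquad T(v,v,v)=-660,$$
and $T(u,u,u)=T(u,v,v)=0$. By (\ref{kappa}),
$$\kappa=\frac1{10\cdot228}\Bigl(\frac{52^2}{10}+\frac{52\cdot660}{228}\Bigr)-\frac16=\frac{162}{9025}>0 .$$
So the manifold of complete flags in $\C^4$ has positive K\"ahler moduli curvature at the anticanonical ray.

For general $k$, the metric $D^2\phi$ is multiplied by $k^2$, and $\kappa$ is divided by $k^2$. For the $n$-fold $Y_1\times\PP^{n-6}$, the metric $D^2\phi$ is a product, and the same plane has $R=\frac{162}{9025}\,n(n-1)$. Thus the quadratic growth of our upper bound is necessary even when $V$ is the whole of $H^{1,1}$.
\end{example}

\begin{example}
Let $X$ be a smooth anticanonical divisor in $Y_2$. It is a simply connected Calabi--Yau manifold of dimension $23$ with $b_2=3$. Its volume polynomial is a multiple of $\partial_\omega(\Delta^4)$, where $\omega=(1,1,1)$, and so is hyperbolic. This polynomial vanishes on the boundary of the octant. Hence the K\"ahler cone of $X$ is exactly the octant, and is a component of $\{f>0\}$. By \cite[Proposition 4.4]{M1}, $\K_1$ is complete.

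After rescaling, we may take $f_X(\alpha)=\omega\cdot\alpha^{23}$, computed on $Y_2$. At $\omega$, the manifolds $X$ and $Y_2$ then have the same primitive classes, with the same quadratic and cubic forms on them. So the quantity $Q$ in (\ref{cohom}) is the same for both. On $Y_2$ we have $R=24\cdot23\cdot162/(4\cdot9025)>2$, that is, $\frac14\,22^2\,Q>25$. On $X$, therefore,
$$R>-22+25\,(21/22)^2>0 .$$
In contrast with the threefolds of \cite{W2}, every nef class of positive volume on $X$ is K\"ahler. The positive curvature here is not caused by a birational contraction.
\end{example}

\begin{discussion}
We leave two questions open. First, for $n\ge4$ we have attained the value $\frac13(n-1)(n-3)$ only on a linear section of $\K_1$. We do not know whether it is attained, or approached, on the full K\"ahler moduli of manifolds with hyperbolic volume polynomial.

Second, consider complete intersections of two or more ample divisors in a product of projective spaces. We have proved the lower bound in (\ref{wilson}) for these in all dimensions, but the upper bound only for threefolds. Whether $R\le0$ holds for them when $n\ge4$ remains undecided. By the examples above, a proof would have to use more than hyperbolicity.
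\end{discussion}

\end{document}
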